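\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage{a4wide}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\w{\mathsf{w}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Logarithmic Elements of Coxeter Groups]{On the Logarithmic
  Elements of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An element $w$ of a Coxeter group is \emph{logarithmic} if
  $\ell(w^k)=k\ell(w)$ for every $k\geq1$. Boothby et al.\ decided
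  this for the cyclically fully commutative elements without large
  bands, and Marquis later gave a general criterion in terms of the
  conjugates of $w$. In this paper, we show that a single small power
  decides the matter for every element of every Coxeter group. If the
  group has rank $n$ and largest finite bond strength $M$, then $w$ is
  logarithmic as soon as $\ell(w^k)=k\ell(w)$ for one integer
  $k>\max(36n,M/2)$. The term $M/2$ is sharp, and the term $36n$ is
  sharp up to the constant. Unless some bond has strength $5$, the
  rank can be replaced by the largest rank of a finite parabolic
  subgroup. Finally, we find the best possible exponent in every
  irreducible affine Weyl group. It is $\lfloor h/2\rfloor+1$, where
  $h$ is the Coxeter number of the underlying finite Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Speyer~\cite{Speyer} says that all powers of a Coxeter
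element of an infinite irreducible Coxeter group are reduced. Elements
with this property are called \emph{logarithmic}, or \emph{straight}.
Boothby, Burkert, Eichwald, Ernst, Green and
Macauley~\cite[Theorem~7.1]{CFC} extended the theorem to cyclically
fully commutative (CFC) elements without large bands: such an element
is logarithmic exactly when no component of its support generates a
finite group. They closed by asking for necessary and sufficient
conditions that apply to an arbitrary element.

Marquis~\cite[Corollary~E]{Marquis14} removed the hypothesis on bands,
and also gave a structural answer to the general
question~\cite[Theorem~D]{Marquis14}. A cyclically reduced element is
logarithmic unless braid relations and cyclic shifts turn it into a
reduced product $uv$, where $u\neq1$ lies in a finite standard
parabolic subgroup normalized by $v$. (Here ``cyclically reduced''
must be read in a strong sense; see Chao and Macauley~\cite{Chao}.)
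A related criterion appears in~\cite[Corollary~8.11]{Marquis20}. In
affine Weyl groups, one can instead compare $\ell(w)$ with the Newton
point of $w$; see He and Nie~\cite{HeNie}. To apply the general
criteria, one has to know about the conjugates of $w$. The definition
itself involves only one word, but infinitely many of its powers,
which suggests the following question.
\begin{quote}
\centering\emph{How many powers of an element must be reduced before
  all of them are}?
\end{quote}

For a fixed group, some number suffices, because reduced expressions
are recognized by a finite automaton~\cite{BH}. The pigeonhole
principle gives the number of states as a bound, and this is $(n+1)!$
in type $A_n$. One does better by observing, as is common for cube
complexes~\cite{Haglund}, that many reduced powers of a
non-logarithmic element force many walls to cross pairwise. This
gives a bound in terms of the dimension of the Niblo--Reeves
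complex~\cite{NR}, which is already quadratic in the rank in type
$A_n$. We are not aware of an earlier bound that is linear in the
rank.

We prove such a bound, with no hypothesis on the element or on the
group. If $W$ has rank $n$ and largest finite bond strength $M$, then
for any one integer $k>\max(36n,M/2)$,
\[
w\text{ is logarithmic}\quad\Longleftrightarrow\quad
\ell(w^k)=k\cdot\ell(w)\,.
\]
Only the constant $36$ can be improved. The proof does not use the
criteria above. It follows the orbit under $w$ of a carefully chosen
root, and finds a finite reflection group of large rank along it.

The paper is arranged as follows. Section~\ref{sec:coxeter} fixes
notation and collects some facts about roots. In
Section~\ref{sec:arches}, we introduce \emph{arches}, which are roots
that witness the failure of an element to be logarithmic. In
Section~\ref{sec:properties}, we show that the inner products along an
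arch of least area are very restricted. We use this in
Section~\ref{sec:main} to prove the main result
(Theorem~\ref{thm:main}), and we give examples that show its
sharpness. In Section~\ref{sec:affine}, we determine the optimal
exponent in the affine Weyl groups (Theorem~\ref{thm:affine}). We end
with some open questions.

\section{Coxeter groups}\label{sec:coxeter}

Throughout, $(W,S)$ is a Coxeter system of finite rank $n\geq1$, with
length function $\ell$ and \emph{bond strengths} $m(s,t)$. We write
$M$ for the largest finite value of $m(s,t)$, and $r$ for the largest
size of a subset $I\subseteq S$ for which $W_I$ is finite. Thus $1\leq
r\leq n$. Standard facts quoted without a reference can be found
in~\cite{BB,Bourbaki,Humphreys}.

\begin{definition}
  The \emph{reach} of $w\in W$ is
  \[
  g(w)=\sup\{k\geq1\mid\ell(w^k)=k\cdot\ell(w)\}\,,
  \]
  and $w$ is \emph{logarithmic} if $g(w)=\infty$. The
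  \emph{threshold} $N(W)$ is the least $k\geq1$ such that every $w\in
  W$ with $g(w)\geq k$ is logarithmic.
\end{definition}

If $\w$ is a reduced expression for $w$, then the word $\w^k$ is
reduced if and only if $k\leq g(w)$.

Let $V$ be the standard geometric representation, with basis
$\{\alpha_s\mid s\in S\}$ and root system $\Phi$. We scale the
invariant form so that $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$. Every
root $\alpha$ then has $(\alpha,\alpha)=2$, and its reflection is
$s_\alpha v=v-(v,\alpha)\alpha$. In particular, if two roots satisfy
$(\alpha,\beta)=\pm1$, then $\alpha\mp\beta$ is a root. The
\emph{height} $\hgt(v)$ is the sum of the coordinates of $v$, so the
sign of a root is the sign of its height. For $u\in W$,
\begin{equation}\label{eq:length}
  2\ell(u)=\#\{\beta\in\Phi\mid\beta\text{ and }u\beta
  \text{ have opposite signs}\}\,.
\end{equation}
For $I\subseteq S$, put $\Delta_I=\{\alpha_s\mid s\in I\}$, and let
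$V_I$ be its span. The root system of $W_I$ is $\Phi\cap V_I$. The
next result is well-known.

\begin{prop}\label{prop:definite}
  Let $U\subseteq V$ be a positive definite subspace spanned by roots.
  Then $uU=V_I$ for some $u\in W$ and some $I\subseteq S$ with $W_I$
  finite. In particular, $\dim U\leq r$.
\end{prop}

\begin{proof}
  The reflections in the roots of $U$ act orthogonally on $U$ and
  trivially on its complement $U^\perp$. Since $W$ is discrete in
  $\GL(V)$, they generate a finite group, which is conjugate into a
  finite standard parabolic subgroup. In a finite Coxeter group, every
  subspace spanned by roots is conjugate to some $V_I$.
\end{proof}

Hence two roots with $|(\alpha,\beta)|<2$ span a Euclidean plane $\Pi$
whose roots form a dihedral system of type $I_2(k)$, with $k\leq M$.
We say that $\Pi$ has \emph{type} $k$, and we write $W_\Pi$ for the
dihedral group generated by the reflections in its roots.

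\begin{lemma}\label{lem:triple}
  Suppose that no bond strength is $5$. Let $\alpha,\beta,\gamma$ be
  roots with $(\alpha,\beta)=(\beta,\gamma)=b\neq0$ and
  $(\alpha,\gamma)=x$. If $b^2-2<x<2$, then $b\in\{\pm1,\pm\sqrt2\}$
  and $x\in\{0,1\}$. If $b=\pm\sqrt2$, then $\alpha$ and $\beta$ span
  a plane of type $4$.
\end{lemma}

\begin{proof}
  We have $|b|<2$, and the Gram determinant is $2(2-x)(2+x-b^2)>0$. By
  Proposition~\ref{prop:definite}, the three roots lie in an
  irreducible finite root system of rank $3$, which must have type
  $A_3$ or $B_3$. There, nonproportional roots have inner product $0$
  or $\pm1$ if they are conjugate, and $0$ or $\pm\sqrt2$ if they are
  not; the value $\pm\sqrt2$ occurs only in planes of type $4$. There
  are at most two orbits of roots, so $\alpha$ and $\gamma$ are
  conjugate. Finally, $x>b^2-2\geq-1$.
\end{proof}

We will use the following theorem of
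Deodhar~\cite[Proposition~5.5]{Deodhar}; see
also~\cite[Theorem~3.1.3]{Krammer}. If $u\Delta_I=\Delta_J$, then
$u=\nu_k\cdots\nu_1$, where $\nu_i\Delta_{I_{i-1}}=\Delta_{I_i}$ for
some subsets $I=I_0,\dots,I_k=J$, and each $\nu_i$ has the following
form. There is a generator $s_i\notin I_{i-1}$ whose connected
component $K$ in $I_{i-1}\cup\{s_i\}$ generates a finite group, and
$\nu_i$ is the product $w_Kw_{K\setminus\{s_i\}}$ of two longest
elements.

\begin{lemma}\label{lem:rigid}
  Let $\Pi$ be a plane of type $k$, where $k=4$ or $k\geq6$, and let
  $u\in W$.
  \begin{enumerate}[label=(\roman*)]
  \item If $u\Pi=\Pi$, then $u$ acts on $\Pi$ as an element of
    $W_\Pi$.
  \item If $k\geq6$, then $u\Pi$ is not orthogonal to $\Pi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $I=\{s,t\}$ with $m(s,t)=k$. In Deodhar's theorem, $K$ is either
  a single generator commuting with $I$, or a set of type $B_3$
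  containing $I$. In the second case, $w_K$ and $w_I$ both act as $-1$
  on $V_I$. Hence an element that sends $\Delta_I$ to a set of simple
  roots fixes $\Delta_I$ pointwise. Now, an element that sends $V_I$
  to some $V_J$ can be multiplied by an element of $W_J$ so as to send
  $\Delta_I$ to $\Delta_J$. This proves (i), and shows that $V_I$ is
  not conjugate to any other $V_J$.

  If $u\Pi\perp\Pi$, then Proposition~\ref{prop:definite} moves
  $\Pi\oplus u\Pi$ to the span of a finite standard parabolic root
  system. For $k\geq6$, the two planes must be the spans of two of its
  irreducible components. These are distinct and conjugate, a
  contradiction.
\end{proof}

Given a plane $\Pi$ and a root $\beta$, write
$\beta=\beta_\Pi+\beta^\perp$ with $\beta_\Pi\in\Pi$ and
$\beta^\perp\perp\Pi$, and put
$R(\beta)=\sqrt{2(\beta_\Pi,\beta_\Pi)}$. For a root $\alpha\in\Pi$,
we have $(\beta,\alpha)=R(\beta)\cos\varphi$, where $\varphi$ is the
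angle between $\beta_\Pi$ and $\alpha$. So if $\alpha,\alpha'\in\Pi$
are roots at an angle $\theta$, then $y=(\beta,\alpha)$ and
$y'=(\beta,\alpha')$ satisfy
\begin{equation}\label{eq:amplitude}
  y^2+y'^2-2yy'\cos\theta=R(\beta)^2\sin^2\theta\,.
\end{equation}

\begin{lemma}\label{lem:projection}
  Let $\Pi$ be a plane of type $k\geq7$. If a root $\beta$ is neither
  in $\Pi$ nor orthogonal to it, then $R(\beta)\geq1/\sin(\pi/k)$.
\end{lemma}

\begin{proof}
  We may assume that $\Pi=V_{\{s,t\}}$ and that $\beta$ is positive,
  and we induct on $\lfloor\hgt\beta\rfloor$. The orbit $W_\Pi\beta$
  consists of positive roots with the same value of $R$. Replacing
  $\beta$ by the lowest one, we may assume that $(\beta,\alpha_s)$ and
  $(\beta,\alpha_t)$ are both nonpositive. If one of them is at most
  $-1$, the result follows from~\eqref{eq:amplitude} with
  $\theta=\pi-\pi/k$.

  Otherwise, we may assume that $-1<(\beta,\alpha_s)<0$. The positive
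  roots in the plane spanned by $\alpha_s$ and $\beta$ form a positive
  system of dihedral type. Its simple roots are $\alpha_s$ and some
  $\beta'$ with $(\beta',\alpha_s)\leq-1$. Thus $\beta$ is not simple
  in this system, so $\beta=a\beta'+a'\alpha_s$ with $a,a'\geq1$. Now
  $\beta'\notin\Pi$ and $\hgt\beta'\leq\hgt\beta-1$, so
  $R(\beta')\geq1/\sin(\pi/k)>2$ by induction. Since
  $\beta^\perp=a\beta'^\perp$, taking norms gives
  \[
  R(\beta)^2-4=a^2\big(R(\beta')^2-4\big)\geq R(\beta')^2-4\,.\qedhere
  \]
\end{proof}

\section{Arches}\label{sec:arches}

In this section and the next, $w$ is a fixed element of $W$ that is
not logarithmic, and $g=g(w)$. Intervals are intervals of integers.
For $v\in V$ and $j\in\Z$, let
\[
f_v(j)=\hgt(w^jv)\,.
\]
A \emph{run} of a root $\beta$ is a maximal interval on which
$f_\beta$ has constant sign.

\begin{lemma}\label{lem:runs}
  Finite runs exist, and each of them has at least $g$ elements.
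\end{lemma}

\begin{proof}
  By~\eqref{eq:length}, the total number of sign changes of the
  functions $f_\beta$ on $[0,k]$ is $2k\ell(w)$, while the number of
  roots with an odd number of sign changes there is $2\ell(w^k)$. So
  $\ell(w^k)=k\ell(w)$ if and only if no $f_\beta$ changes sign twice
  on $[0,k]$. As $w$ permutes $\Phi$, this says that no run has fewer
  than $k$ elements. Take $k=g$ and $k=g+1$.
\end{proof}

\begin{definition}
  An \emph{arch} is a root $\gamma$ that has a finite run $[1,G]$ on
  which $f_\gamma$ is positive. Its \emph{area} is
  $f_\gamma(1)+\cdots+f_\gamma(G)$. An arch of least area is
  \emph{minimal}.
\end{definition}

Arches exist by Lemma~\ref{lem:runs}, and there are finitely many
by~\eqref{eq:length}, so there is a minimal one. For an arch $\gamma$,
we write
\[
\gamma_j=w^j\gamma\,,\qquad f=f_\gamma\,,\qquad
b_j=(\gamma_0,\gamma_j)\,.
\]
Note that $(\gamma_i,\gamma_j)=b_{|i-j|}$. By Lemma~\ref{lem:runs}, we
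have $G\geq g$ and
\begin{equation}\label{eq:signs}
  f<0\text{ on }[1-g,0]\,,\qquad f>0\text{ on }[1,G]\,,\qquad
  f<0\text{ on }[G+1,G+g]\,.
\end{equation}

\begin{definition}
  A vector $v\in V$ is \emph{steady} if $f_v\geq0$ on all of $\Z$, or
  $f_v\leq0$ on all of $\Z$.
\end{definition}

Steadiness is preserved by scalars and by $w^{\pm1}$. Our source of
steady vectors is the following lemma. It is a form of the link
between dominance~\cite{BH} and the imaginary cone established by
Fu~\cite{Fu}, and we include a short proof.

\begin{lemma}\label{lem:steady}
  If $\alpha$ and $\beta$ are roots with $(\alpha,\beta)\leq-2$, then
  $\alpha+\beta$ is steady.
\end{lemma}

\begin{proof}
  We may assume that $\beta\neq-\alpha$. Put $\kappa=-(\alpha,\beta)$,
  and define $\mu_i$ for $i\in\Z$ by $\mu_0=\alpha$, $\mu_1=-\beta$ and
  $\mu_{i+1}+\mu_{i-1}=\kappa\mu_i$. By induction,
  $(\mu_i,\mu_{i+1})=\kappa$ and $\mu_{i+1}=-s_{\mu_i}\mu_{i-1}$, so
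  the $\mu_i$ are roots. They are distinct because $\kappa\geq2$. Also,
  $s_\alpha\mu_i=-\mu_{-i}$, as this holds for $i=0,1$.
  By~\eqref{eq:length}, $\mu_i$ and $\mu_{-i}$ have opposite signs for
  large $i$. A real solution of $x_{i+1}+x_{i-1}=\kappa x_i$ that
  changes sign is strictly monotone, again because $\kappa\geq2$.
  Therefore $\hgt(\alpha+\beta)=\hgt\mu_0-\hgt\mu_1$ has the sign of
  $-\mu_i$ for large $i$. Applied to $w^j\alpha$ and $w^j\beta$, this
  shows that $f_{\alpha+\beta}(j)$ has the sign of $-w^j\mu_i$ for
  large $i$. By~\eqref{eq:length}, these two signs agree.
\end{proof}

The next three lemmas show that certain vectors are not steady.

\begin{lemma}\label{lem:onechange}
  Let $\gamma$ be an arch and $0\leq q<g$. If $c_0,\dots,c_q$ is a
  nonzero real sequence with at most one sign change, then $v=\sum
  c_i\gamma_i$ is not steady. Consequently, $|b_j|<2$ for $0<j<g$.
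\end{lemma}

\begin{proof}
  Up to an overall sign, there is a $p\in[-1,q]$ with $c_i\leq0$ for
  $i\leq p$ and $c_i\geq0$ for $i>p$. Then $f_v(-p)>0>f_v(G-p)$
  by~\eqref{eq:signs}. For the last statement, apply this to
  $\gamma_0\pm\gamma_j$ and use Lemma~\ref{lem:steady}.
\end{proof}

\begin{lemma}\label{lem:sturm}
  Let $\gamma$ be an arch. If $0<6d<g$ and $c\leq\sqrt3$, then
  $v=\gamma_0-c\gamma_d+\gamma_{2d}$ is not steady.
\end{lemma}

\begin{proof}
  This is a Sturm comparison. If $f_v\leq0$, put $x_i=f(1+id)$, and if
  $f_v\geq0$, put $x_i=-f(-id)$. In either case, $x_0,\dots,x_6$ are
  positive by~\eqref{eq:signs}, and $x_{i-1}+x_{i+1}\leq\sqrt3\,x_i$
  for $1\leq i\leq5$. Adding these inequalities with weights
  $1,\sqrt3,2,\sqrt3,1$ gives $x_0+x_6\leq0$, which is absurd.
\end{proof}

The following lemma is the reason for measuring arches by their area.

\begin{lemma}\label{lem:descent}
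  Let $\gamma$ be a minimal arch and $0<p<q\leq g/2$. Then
  $\eta=\gamma_0-\gamma_p+\gamma_q$ is neither steady nor a root.
\end{lemma}

\begin{proof}
  Define $F\colon\Z\to\R$ by $F(0)=0$ and $F(j)-F(j-1)=f(j)$, so that
  $\gamma$ has area $F(G)$. By~\eqref{eq:signs}, $F$ is strictly
  decreasing on $[-g,0]$, strictly increasing on $[0,G]$, and strictly
  decreasing on $[G,G+g]$. Put
  \[
  E(j)=F(j)-F(j+p)+F(j+q)\,,\qquad\text{so that}\qquad
  E(j)-E(j-1)=f_\eta(j)\,.
  \]
  If $F$ is strictly monotone on $[j,j+q]$, then $E(j)$ lies strictly
  between $F(j)$ and $F(j+q)$. Since $2q\leq g\leq G$, we obtain
  \begin{gather*}
  E(-2q)>F(-q)>E(-q)\,,\qquad E(0)<F(q)<E(q)\,,\\
  E(G)>F(G+q)>E(G+q)\,.
  \end{gather*}
  Thus $f_\eta$ is negative somewhere in $(-2q,-q]$, positive at some
  $j_0\in(0,q]$, and negative somewhere in $(G,G+q]$. So $\eta$ is not
  steady.

  Suppose that $\eta$ is a root, and let $(a,b]$ be its run containing
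  $j_0$. Then $-2q<a<q$ and $0<b<G+q$, and $w^a\eta$ is an arch of area
  $E(b)-E(a)$. The interval $[a,a+q]$ lies in $[-g,G]$, where $F$ is
  nonnegative and first decreases and then increases. Hence
  $F(a+p)<\max\{F(a),F(a+q)\}$, and so
  \[
  E(a)>\min\{F(a),F(a+q)\}\geq0\,.
  \]
  Likewise, $[b,b+q]$ lies in $[0,G+g]$, where $F$ first increases to
  $F(G)$ and then decreases. Hence $F(b+p)>\min\{F(b),F(b+q)\}$, and so
  \[
  E(b)<\max\{F(b),F(b+q)\}\leq F(G)\,.
  \]
  The arch $w^a\eta$ therefore has smaller area than $\gamma$, a
  contradiction.
\end{proof}

\section{Properties of arches}\label{sec:properties}

We now study the numbers $b_j$. In this section, \emph{we assume that
  no bond strength is $5$}. The first result says that when $g$ is
large, an arch begins as it would in a simply-laced group.

\begin{prop}\label{prop:integral}
  Let $\gamma$ be an arch, and suppose that $g>M/2$. If $0<6d<g$, then
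  $b_d\in\{0,\pm1\}$.
\end{prop}

\begin{proof}
  Put $b=b_d$ and $x=b_{2d}$, and suppose that $b\notin\{0,\pm1\}$. By
  Lemma~\ref{lem:onechange}, $|b|<2$ and $|x|<2$. Let $\Pi$ be the
  plane spanned by $\gamma_0$ and $\gamma_d$, and let $k$ be its type.

  First, suppose that $x>b^2-2$. By Lemma~\ref{lem:triple}, we have
  $b=\pm\sqrt2$, $x=1$ and $k=4$. The reflection $s$ in the root
  $\gamma_0-\gamma_{2d}$ fixes $\gamma_d$ and sends $\gamma_{2d}$ to
  $\gamma_0$. Hence $sw^d$ interchanges $\gamma_0$ and $\gamma_d$. These
  roots are not conjugate under $W_\Pi$, which contradicts
  Lemma~\ref{lem:rigid}(i).

  Therefore $x\leq b^2-2$. The root $\gamma_0-b\gamma_d$ has inner
  product $x-b^2\leq-2$ with $\gamma_{2d}$, so
  $\gamma_0-b\gamma_d+\gamma_{2d}$ is steady. By
  Lemma~\ref{lem:sturm}, $b>\sqrt3$. Thus $b=2\cos\theta$ with
  $\pi/k\leq\theta<\pi/6$, and so $k\geq7$. There are two cases.

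  \emph{Case 1: $\gamma_{2d}\notin\Pi$.} By Lemma~\ref{lem:projection}
  and~\eqref{eq:amplitude}, applied to $\beta=\gamma_{2d}$, we have
  $x^2+b^2-b^2x\geq1$. That is, $(x-1)(x-b^2+1)\geq0$. The second
  factor is negative, so $x\leq1$. Consider the roots
  \[
  \alpha=s_{\gamma_0}s_{\gamma_d}\gamma_0=(b^2-1)\gamma_0-b\gamma_d\,,
  \qquad
  \alpha'=s_{\gamma_{2d}}s_{\gamma_d}\gamma_{2d}
  =(b^2-1)\gamma_{2d}-b\gamma_d\,.
  \]
  They satisfy $(\alpha,\alpha')=2-(b^2-1)^2(2-x)\leq-2$, so their sum
  is steady. This sum is a multiple of
  $\gamma_0-c\gamma_d+\gamma_{2d}$ with $c=2b/(b^2-1)<\sqrt3$,
  contradicting Lemma~\ref{lem:sturm}.

  \emph{Case 2: $\gamma_{2d}\in\Pi$.} Now $w^d\Pi=\Pi$, and $w^d$ acts
  on $\Pi$ as an element of $W_\Pi$. It is not a reflection there,
  since $\gamma_{2d}\neq\gamma_0$. So it is a rotation through
  $\theta$, and $\theta\geq2\pi/k$. The plane $w\Pi$ is spanned by
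  $\gamma_1$ and $w^d\gamma_1$. By Lemma~\ref{lem:rigid}(ii), it
  follows that $\gamma_1$ is not orthogonal to $\Pi$.

  If $\gamma_1\in\Pi$, then $w\Pi=\Pi$, and $w$ acts on $\Pi$ as a
  nontrivial rotation in $W_\Pi$. Such a rotation changes the sign of
  at least four of the $2k$ roots in $\Pi$. By Lemma~\ref{lem:runs},
  none of the corresponding functions $f_\beta$ changes sign twice on
  $[0,g]$. Hence $4g\leq2k\leq2M$, contrary to hypothesis.

  If $\gamma_1\notin\Pi$, then $d\geq2$, and
  Lemma~\ref{lem:projection} gives
  $R:=R(\gamma_1)\geq1/\sin(\theta/2)$. Thus
  \[
  R\sin2\theta\geq4\cos\theta\cos(\theta/2)>3\,.
  \]
  On the other hand, $y_i:=(\gamma_1,\gamma_{id})=R\cos(\varphi+i\theta)$
  for some $\varphi$. By Lemma~\ref{lem:onechange}, $|y_i|<2$ for
  $|i|\leq2$, and so
  \[
  R^2\sin^22\theta=y_0^2\sin^22\theta+\tfrac14(y_{-2}-y_2)^2<8\,.
  \]
  This contradiction completes the proof.
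\end{proof}

For a minimal arch, the integers $b_j$ obey four simple rules.

\begin{lemma}\label{lem:rules}
  Let $\gamma$ be a minimal arch. Suppose that $g\geq12r$, and that
  $b_j\in\{0,\pm1\}$ for $1\leq j\leq3r$. The following hold for all
  positive integers $d$ and $e$.
  \begin{enumerate}[label=(\roman*)]
  \item If $d+e\leq6r$ and $b_d=b_e=1$, then $b_{d+e}=1$.
  \item If $d<e\leq3r$ and $b_d=b_e=1$, then $b_{e-d}=1$.
  \item If $d+e\leq3r$, $b_d=1$ and $b_{d+e}=-1$, then $b_e=-1$.
  \item If $d<e$, $d+e\leq3r$ and $b_d=b_e=-1$, then $b_{e-d}=1$ or
    $b_{d+e}=1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that $b_d=1$ and $d+e\leq6r$. Then
  $\beta=\gamma_{d+e}-\gamma_e$ is a root, and $\gamma_0+\beta$ is
  neither steady nor a root by Lemma~\ref{lem:descent}. Hence
  $(\gamma_0,\beta)=b_{d+e}-b_e$ is greater than $-2$ and different
  from $-1$. This proves (iii). In the situation of (i), it shows that
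  $b_{d+e}>-1$ and $b_{d+e}\neq0$. Since $b_{d+e}<2$,
  Lemma~\ref{lem:triple} applied to $\gamma_0,\gamma_e,\gamma_{d+e}$
  gives $b_{d+e}=1$.

  For (ii), note that $b_{2d}=b_{d+e}=b_{2e}=1$ by (i). Thus
  $\gamma_d-\gamma_{2d+e}$ and $\gamma_e-\gamma_{d+2e}$ are roots, with
  inner product $2b_{e-d}-2$. Their sum
  $\gamma_d+\gamma_e-\gamma_{2d+e}-\gamma_{d+2e}$ has one sign change,
  and its indices lie within $2e<g$ of each other. It is not steady by
  Lemma~\ref{lem:onechange}, so $b_{e-d}>0$ by Lemma~\ref{lem:steady}.

  For (iv), the roots $\gamma_0+\gamma_d$ and $\gamma_e+\gamma_{d+e}$
  have inner product $b_{e-d}+b_{d+e}-2$. Their sum is not steady, so
  $b_{e-d}+b_{d+e}>0$.
\end{proof}

These rules force a finite subgroup whose rank is too large.

\begin{prop}\label{prop:rank}
  Let $\gamma$ be a minimal arch. If $g\geq12r$, then
  $b_j\notin\{0,\pm1\}$ for some $j\in[1,3r]$.
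\end{prop}

\begin{proof}
  Suppose not, so that Lemma~\ref{lem:rules} applies. We will find
  $r+1$ roots with a positive definite Gram matrix, contradicting
  Proposition~\ref{prop:definite}.

  First, suppose that $b_j\leq0$ for $1\leq j\leq r$. Join two of the
  roots $\gamma_0,\dots,\gamma_r$ by an edge if their inner product is
  $-1$. If the Gram matrix is not positive definite, then this graph
  has an induced subgraph of type $\widetilde A$, $\widetilde D$ or
  $\widetilde E$. Let $\gamma_i$ be an extending vertex of the
  subgraph, and let $\beta\in\Phi$ be the highest root of the finite
  root system based on its other vertices. Then $(\gamma_i,\beta)=-2$,
  so $\gamma_i+\beta$ is steady. It is a nonnegative combination of
  $\gamma_0,\dots,\gamma_r$, contrary to Lemma~\ref{lem:onechange}. So
  the Gram matrix is positive definite.

  Otherwise, let $d\leq r$ be the least positive integer with $b_d=1$.
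  By rules (i) and (ii), for $j\in[1,3r]$ we have $b_j=1$ if and only
  if $d$ divides $j$. Let
  \[
  X=\{e\in[1,d-1]\mid b_e=-1\}\,.
  \]
  By rule (iv), any two distinct elements of $X$ have sum $d$. Hence
  $X$ is empty or is contained in a set $\{e,d-e\}$. By rule (iii), if
  $j\in[1,3r]$ and $b_j=-1$, then the remainder of $j$ modulo $d$ lies
  in $X$.

  Join two elements of $\Z/d\Z$ if their difference, in either order,
  lies in $X$. Every vertex of this graph has degree at most $2$, so
  it has a proper coloring with three colors. Among the integers
  $0,\dots,3r$, we can therefore choose $r+1$ whose residues have the
  same color. For two distinct chosen integers $i$ and $j$, the inner
  product $(\gamma_i,\gamma_j)$ is $1$ if $i\equiv j\pmod d$, and $0$
  otherwise. The Gram matrix of the chosen roots is thus the identity
  matrix plus a direct sum of all-ones matrices, which is positive
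  definite.
\end{proof}

\section{Logarithmic elements}\label{sec:main}

Bonds of strength $5$ can be removed at the cost of doubling the rank.
The construction is the one behind Lusztig's embedding of $H_4$ in
$E_8$~\cite{Lusztig}, and is a case of M\"uhlherr's admissible
partitions~\cite{Muhlherr}.

\begin{lemma}\label{lem:unfold}
  Suppose that some bond strength of $W$ is $5$. There is a Coxeter
  group $W'$ of rank $2n$, whose finite bond strengths are at most $M$
  and different from $5$, such that every $w\in W$ has the same reach
  as some $w'\in W'$.
\end{lemma}

\begin{proof}
  For each $s\in S$, take two commuting generators $s^1$ and $s^2$. If
  $m(s,t)=5$, join $\{s^1,t^2\}$, $\{s^2,t^2\}$ and $\{s^2,t^1\}$ by
  bonds of strength $3$. For all other $s\neq t$, give $\{s^1,t^1\}$
  and $\{s^2,t^2\}$ the strength $m(s,t)$. All remaining pairs commute.
  Let $\tau=2\cos(\pi/5)$, and define a linear map $\psi\colon V'\to V$
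  between the geometric representations by
  $\psi(\alpha_{s^1})=\alpha_s$ and $\psi(\alpha_{s^2})=\tau\alpha_s$.
  Using $\tau^2=\tau+1$, one checks on the basis that
  $\psi(s^1s^2v)=s\psi(v)$.

  A word $s_1\cdots s_k$ is reduced if and only if every root
  $s_1\cdots s_{i-1}\alpha_{s_i}$ is positive. The two corresponding
  roots for the doubled word $s_1^1s_1^2\cdots s_k^1s_k^2$ are sent by
  $\psi$ to positive multiples of this root, and $\psi$ preserves
  signs. So a word is reduced if and only if its double is. Let $w'$ be
  represented by the double of a reduced expression for $w$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
  Let $w$ be an element of a Coxeter group $W$, and let $k$ be an
  integer with $k>\max(36n,M/2)$. Then $w$ is logarithmic if and only
  if $\ell(w^k)=k\cdot\ell(w)$. The same conclusion holds
  \begin{enumerate}[label=(\roman*)]
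  \item for every $k>\max(18r,M/2)$, if no bond strength is $5$;
  \item for every $k\geq12r$, if every bond strength is $2$, $3$ or
    $\infty$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose that $w$ is not logarithmic, and let $\gamma$ be a minimal
  arch. We must show that $g=g(w)$ is less than $k$.

  In case (ii), all inner products of roots are integers, so
  $b_j\in\{0,\pm1\}$ for $0<j<g$ by Lemma~\ref{lem:onechange}.
  Proposition~\ref{prop:rank} gives $g<12r$. In case (i), if
  $g>\max(18r,M/2)$, then $b_j\in\{0,\pm1\}$ for $1\leq j\leq3r$ by
  Proposition~\ref{prop:integral}. This contradicts
  Proposition~\ref{prop:rank}.

  The general statement follows from (i) if no bond strength is $5$.
  Otherwise, apply (i) to the group $W'$ of Lemma~\ref{lem:unfold}, in
  which every parabolic subgroup has rank at most $2n$.
\end{proof}

Since $w$ has the same reach in $W_{\supp(w)}$ as in $W$, the numbers
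$n$, $r$ and $M$ may be computed from the support of $w$ alone. In
particular, the theorem also applies to groups of infinite rank.

\begin{cor}
  Every Coxeter group satisfies
  \[
  \lfloor M/2\rfloor+1\leq N(W)\leq\max(36n,\lfloor M/2\rfloor)+1\,.
  \]
  Hence $N(W)=\lfloor M/2\rfloor+1$ whenever $M\geq72n$.
\end{cor}

\begin{proof}
  The upper bound is Theorem~\ref{thm:main}. For the lower bound, we
  may assume that $M\geq2$. If $m(s,t)=M$, then $st$ has reach
  $\lfloor M/2\rfloor$.
\end{proof}

\begin{example}\label{ex:sharp}
  The first example below shows that the exponent has to grow linearly
  with $n$ and with $r$, even for cyclically reduced elements of full
  support in infinite irreducible groups.
  \begin{enumerate}[label=(\roman*)]
  \item Let $W$ have type $\widetilde C_l$ with $l\geq3$, and
    generators $s_0,\dots,s_l$ in order along the Coxeter graph. Put
    \[
    c=s_0s_1\cdots s_{l-2}\,,\qquad
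    z=(s_{l-1}\cdots s_1s_0s_1\cdots s_{l-1})s_l\,,\qquad w=cz\,.
    \]
    No braid relation applies to any power of the word for $z$, so $z$
    is logarithmic. Moreover, $z$ fixes the simple roots of
    $I=\{s_0,\dots,s_{l-2}\}$. It follows that
    $\ell(w^k)=\ell(c^k)+k\ell(z)$. As $c$ is a Coxeter element of
    type $B_{l-1}$, the power $c^{l-1}$ is the longest element of
    $W_I$, of length $(l-1)^2$. Therefore
    \[
    g(w)=l-1=n-2=r-1\,.
    \]
    The element $w$ has full support, and it is cyclically reduced
    because $g(w)\geq2$. For $l=2$, the same formula gives the element
    of M.~Dyer recorded in~\cite[Section~8]{CFC}.
  \item A conjugate of a logarithmic element can also survive more
    than one power. Let $m(a,b)=\infty$, $m(b,c)=3$ and $m(a,c)=2$,
    and let $w=babc=(bc)(ab)(bc)^{-1}$. The word $babcbabc$ is reduced,
    but $\ell(w^3)\leq10$. So $g(w)=2$, although $ab$ is logarithmic.
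  \end{enumerate}
\end{example}

\section{Affine Weyl groups}\label{sec:affine}

For affine Weyl groups, arches give the threshold exactly. Let $W$ be
an irreducible affine Weyl group of rank $l+1$. The radical of the
form is a line $\R\delta$ fixed pointwise by $W$. The quotient
$\bar V=V/\R\delta$ is Euclidean of dimension $l$, and $W$ acts on it
through a finite Weyl group $\bar W$, with Coxeter number $h$. We use
bars for images in $\bar V$ and $\bar W$. Since $\bar W$ is
crystallographic, conjugate roots have inner product $0$, $\pm1$ or
$\pm2$.

The order of an eigenvalue of an element of $\bar W$ divides one of
the degrees of $\bar W$~\cite[Theorem~3.4]{Springer}, and so it is at
most $h$. The next lemma combines this fact with the classical
Sturm--Hurwitz argument.

\begin{lemma}\label{lem:hurwitz}
  Let $w\in W$. If some root $\beta$ satisfies
  $\beta+w\beta+\cdots+w^{P-1}\beta=0$ for some $P\geq1$, then
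  $g(w)\leq h/2$.
\end{lemma}

\begin{proof}
  The function $f_\beta$ has period $P$ and mean zero. It is therefore
  a linear combination of functions $j\mapsto\zeta^j$, where $\zeta^P=1$
  and $\zeta\neq1$ is an eigenvalue of $\bar w$. It changes sign at
  $2k>0$ half-integers $t_1,\dots,t_{2k}$ in each period. Thus $w$ is
  not logarithmic, and $2k\,g(w)\leq P$ by Lemma~\ref{lem:runs}. The
  function
  \[
  T(j)=\prod_{a=1}^{2k}\sin\frac{\pi(j-t_a)}{P}
  \]
  has the same sign changes as $f_\beta$, so the two are not orthogonal
  on $\Z/P\Z$. But $T$ is a linear combination of the functions
  $j\mapsto e^{2\pi\mathrm{i}aj/P}$ with $|a|\leq k$. Hence $\bar w$
  has an eigenvalue $e^{2\pi\mathrm{i}a/P}$ with $0<|a|\leq k$. Its
  order is at most $h$, so $1/h\leq k/P\leq1/(2g(w))$.
\end{proof}

\begin{theorem}\label{thm:affine}
  If $W$ is an irreducible affine Weyl group, then $N(W)=\lfloor
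  h/2\rfloor+1$. That is, $w\in W$ is logarithmic if and only if
  $\ell(w^k)=k\cdot\ell(w)$ for $k=\lfloor h/2\rfloor+1$, and no
  smaller exponent works for all $w$.
\end{theorem}

\begin{proof}
  The group $\bar W$ is a standard parabolic subgroup of $W$. A
  bipartite Coxeter element of it has reach $\lfloor
  h/2\rfloor$~\cite[Ch.~V, \S6, Exercise~2]{Bourbaki}, which gives the
  lower bound. For the upper bound, suppose that $w$ has finite reach
  $g>h/2$. Let $P$ be the order of $\bar w$, and define $\sigma$ by
  $w^Pv=v+\sigma(v)\delta$. Then $\sigma$ is linear and $w$-invariant,
  and it depends only on $\bar v$. Choose an arch $\gamma$, with
  $\sigma(\gamma)=0$ if this is possible.

  We claim that $b_d\leq0$ for $1\leq d\leq g$. Suppose that $b_d>0$,
  and put $\beta=\gamma_d-\gamma_0$. By~\eqref{eq:signs}, we have
  $f_\beta(0)>0>f_\beta(G+1-d)$, so $\beta$ is not steady. Hence
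  $b_d=1$ by Lemma~\ref{lem:steady}, and $\beta$ is a root. Since
  $\sigma(\beta)=0$, the function $f_\beta$ is periodic, so some
  $w^j\beta$ is an arch on which $\sigma$ vanishes. By our choice,
  $\sigma(\gamma)=0$. But then $w^P\gamma=\gamma$, and so
  $\beta+w\beta+\cdots+w^{P-1}\beta=0$. This contradicts
  Lemma~\ref{lem:hurwitz}, and proves the claim.

  If vectors in a Euclidean space have pairwise nonpositive inner
  products and are linearly dependent, then they satisfy a nontrivial
  relation with nonnegative coefficients. Such a relation among
  $\bar\gamma_0,\dots,\bar\gamma_{g-1}$ would lift to a steady vector
  in $\R\delta$, contrary to Lemma~\ref{lem:onechange}. So these $g$
  vectors are independent, and $h/2<g\leq l$. As $h\geq2l$ in all other
  types, $\bar W$ has type $A_l$ or $D_l$.

  In these types, $\bar w$ is a permutation or an even signed
  permutation of an orthonormal set, and
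  $\bar\gamma=\epsilon-\epsilon'$, where $\epsilon$ and $\epsilon'$ are
  two of its members, up to sign in type $D_l$. We will use the
  following observation:
  \begin{equation}\label{eq:period}
    \text{if }\sigma(\gamma)=0\text{ and }
    \bar w^a\bar\gamma=\bar\gamma\text{ with }a\geq1\,,
    \quad\text{then }a\geq2g\,.
  \end{equation}
  Indeed, $w^a\gamma=\gamma+c\delta$ for some $c$, and
  $w^{aP}\gamma=\gamma$ forces $c=0$. So $f$ has period $a$ and at
  least two runs in each period.

  Consider type $A_l$, where $h=l+1$. If $\epsilon$ and $\epsilon'$ lie
  in one cycle of $\bar w$, of length $a$, then
  $\bar\gamma_0+\cdots+\bar\gamma_{a-1}=0$. Thus $\sigma(\gamma)=0$,
  and~\eqref{eq:period} gives $h\geq a\geq2g$, a contradiction. If they
  lie in different cycles, then the shorter one has length $a\leq
  h/2<g$. In this case $b_a\geq1$, contrary to the claim.

  Finally, consider type $D_l$, where $h=2l-2$ and so $g=l$. By the
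  claim, the $l+1$ vectors $\bar\gamma_0,\dots,\bar\gamma_l$ satisfy a
  nontrivial relation with nonnegative coefficients. Thus
  $\sigma(\gamma)=0$. These vectors span $\bar V$, so the cycles of
  $\bar w$ through the coordinates of $\epsilon$ and $\epsilon'$ cover
  all $l$ coordinates. If there is only one cycle, then $\bar w^l=1$
  because the number of sign changes is even, and this
  contradicts~\eqref{eq:period}. So there are two cycles, and we may
  assume that their lengths satisfy $a\leq a'$, where $a+a'=l$. Then
  $\bar w^{2a}\epsilon=\epsilon$ and $2a\leq g$, so
  \[
  0\geq b_{2a}=1+(\epsilon',\bar w^{2a}\epsilon')\,.
  \]
  Hence $\bar w^{2a}\epsilon'=-\epsilon'$, and $\bar w^{4a}$ fixes
  $\bar\gamma$. Now~\eqref{eq:period} gives $4a\geq2l$, so $a=a'$. But
  then $\bar w^{2a}\epsilon'=\epsilon'$, which is the final
  contradiction.
\end{proof}

The resulting thresholds are listed in Table~\ref{tbl:affine}.

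\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|c|cccccccc|}\hline
    Type & $\widetilde A_l$ & $\widetilde B_l$, $\widetilde C_l$ &
    $\widetilde D_l$ & $\widetilde E_6$ & $\widetilde E_7$ &
    $\widetilde E_8$ & $\widetilde F_4$ & $\widetilde G_2$\\ \hline
    $N(W)$ & $\lfloor(l+3)/2\rfloor$ & $l+1$ & $l$ & $7$ & $10$ &
    $16$ & $7$ & $4$\\ \hline
  \end{tabular}\vspace*{2mm}
  \caption{The thresholds of the irreducible affine Weyl groups.}
  \label{tbl:affine}
\end{table}

\section{Conclusions and Future Work}

The criteria of~\cite{CFC,Marquis14} explain why an element fails to
be logarithmic. Theorem~\ref{thm:main} says how soon the failure must
appear, and it does so for every element. Up to a constant factor, the
delay is no worse than in the finite groups of types $B_n$ and
$I_2(M)$.

We do not expect the constants $12$, $18$ and $36$ to be optimal. In
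view of Theorem~\ref{thm:affine}, it is natural to ask whether every
finite reach is at most $\max(n,H/2)$, where $H$ is the largest
Coxeter number of a finite irreducible parabolic subgroup. Our method
does not come close to this, since Lemma~\ref{lem:descent} controls
only half of the available range of indices. A second question is
whether a bound linear in $r$ and $M$ holds in the presence of bonds
of strength $5$. The doubling in Lemma~\ref{lem:unfold} can create
finite parabolic subgroups of large rank, so this would seem to
require a version of Proposition~\ref{prop:integral} that handles
$H_3$ and $H_4$ directly.

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of
  Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem{CFC} T.~Boothby, J.~Burkert, M.~Eichwald, D.~C.~Ernst,
  R.~M.~Green, and M.~Macauley, \emph{On the cyclically fully
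  commutative elements of Coxeter groups}, J. Algebraic Combin.
  \textbf{36} (2012), 123--148; arXiv:1202.6657.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
  Chapitres 4--6}, Hermann, 1968.

\bibitem{BH} B.~Brink and R.~B.~Howlett, \emph{A finiteness property
  and an automatic structure for Coxeter groups}, Math. Ann.
  \textbf{296} (1993), 179--190.

\bibitem{Chao} S.-W.~Chao and M.~Macauley, \emph{Toric heaps, cyclic
  reducibility, and conjugacy in Coxeter groups}, arXiv:1912.08859.

\bibitem{Deodhar} V.~V.~Deodhar, \emph{On the root system of a Coxeter
  group}, Comm. Algebra \textbf{10} (1982), 611--630.

\bibitem{Fu} X.~Fu, \emph{Coxeter groups, imaginary cones and
  dominance}, Pacific J. Math. \textbf{262} (2013), 339--363.

\bibitem{Haglund} F.~Haglund, \emph{Isometries of CAT(0) cube complexes
  are semi-simple}, arXiv:0705.3386.

\bibitem{HeNie} X.~He and S.~Nie, \emph{Minimal length elements of
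  extended affine Weyl groups}, Compos. Math. \textbf{150} (2014),
  1903--1927.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection groups and
  Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Krammer} D.~Krammer, \emph{The conjugacy problem for Coxeter
  groups}, Groups Geom. Dyn. \textbf{3} (2009), 71--171.

\bibitem{Lusztig} G.~Lusztig, \emph{Some examples of square integrable
  representations of semisimple $p$-adic groups}, Trans. Amer. Math.
  Soc. \textbf{277} (1983), 623--653.

\bibitem{Marquis14} T.~Marquis, \emph{Conjugacy classes and straight
  elements in Coxeter groups}, J. Algebra \textbf{407} (2014), 68--80.

\bibitem{Marquis20} T.~Marquis, \emph{Structure of conjugacy classes in
  Coxeter groups}, arXiv:2012.11015.

\bibitem{Muhlherr} B.~M\"uhlherr, \emph{Coxeter groups in Coxeter
  groups}, in: Finite geometry and combinatorics, London Math. Soc.
  Lecture Note Ser. 191, Cambridge University Press, 1993, 277--287.

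\bibitem{NR} G.~A.~Niblo and L.~D.~Reeves, \emph{Coxeter groups act on
  CAT(0) cube complexes}, J. Group Theory \textbf{6} (2003), 399--413.

\bibitem{Speyer} D.~E.~Speyer, \emph{Powers of Coxeter elements in
  infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137}
  (2009), 1295--1302.

\bibitem{Springer} T.~A.~Springer, \emph{Regular elements of finite
  reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\end{thebibliography}

\end{document}
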